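\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\GEH}{\mathrm{GEH}}
\newcommand{\one}{\mathbf{1}}

\title{Prime Pairs and Kummer's Conjecture on Class Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this article is to disprove Kummer's conjecture on the relative class numbers of prime cyclotomic fields under one hypothesis, the generalised Elliott--Halberstam conjecture (GEH). We show that GEH forces the existence of many primes $p$ such that one of $2p-1$, $6p+1$, $12p+1$ is prime too. From this and a Mertens-type formula, we derive that the ratio which Kummer expected to tend to $1$ has one of $e^{-1/4}$, $e^{1/12}$, $e^{1/24}$ as a limit point. The result is conditional: we do not know how to dispense with GEH.

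Kummer \cite{Ku} asserted in 1851 that the relative class number of $\mathbb{Q}(\zeta_p)$ is asymptotic to $2p\,(p/4\pi^2)^{(p-1)/4}$, which is a very sharp form of the Brauer--Siegel theorem for these fields. Ankeny and Chowla \cite{AC} proved it up to a factor $p^{o(1)}$. Granville \cite{Gr} then found that the assertion contradicts the conjunction of two conjectures: that of Elliott and Halberstam, and the Hardy--Littlewood lower bound for the number of Sophie Germain primes. These play different roles. The first controls the large primes congruent to $\pm1$ modulo $p$. The second supplies a small one, and the parity problem puts it out of reach of sieve methods, even under GEH. To our knowledge, no disproof free of a prime pairs conjecture has been obtained from a level of distribution hypothesis.

We remove this second conjecture. If $6\mid a$ and \emph{any} two of the numbers
$$n,\qquad an+1,\qquad 2an+1$$
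are prime, then the larger is congruent to $\pm1$ modulo the smaller, with bounded quotient. So we never need to know which two are prime, and this is the situation that the sieve of Polymath \cite{Po} can handle under GEH. The device of choosing three forms so that every pair is useful appears in \cite{Po}, in connection with twin primes and Goldbach's problem. Section 2 recalls the conjecture and the results that we quote, Section 3 states our theorems, and Sections 4 and 5 prove them.

\section{Around Kummer's conjecture}

The letters $p$ and $\ell$ denote primes. The parameter $x$ tends to infinity, and we write $\Lx=\log x$ and $\log_x m=\log m/\Lx$.

\subsection{The Kummer ratio}

For $p$ odd, let $K_p=\mathbb{Q}(\zeta_p)$, let $K_p^+$ be its maximal real subfield, and let $h_p^-$ be the quotient of their class numbers. Denote by $\varkappa_K$ the residue of $\zeta_K$ at $s=1$. By the class number formula \cite[Chapter 4]{Wa},
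$$R(p):=\frac{h_p^-}{2p\,(p/4\pi^2)^{(p-1)/4}}=\frac{\varkappa_{K_p}}{\varkappa_{K_p^+}}=\prod_{\substack{\chi \bmod p\\ \chi(-1)=-1}}L(1,\chi).$$
Kummer's conjecture is the statement $R(p)\to1$. Murty and Petridis \cite{MP} showed that the Elliott--Halberstam conjecture implies it along a set of primes of density one. In the other direction we have:

\begin{theo}[Granville \cite{Gr}]
Assume the Elliott--Halberstam conjecture, and assume that $2p+1$ is prime for $\gg x/\log^2x$ primes $p\le x$. Then Kummer's conjecture is false.
\end{theo}

We refer to \cite{KL} for explicit bounds and computations, and to \cite[\S11]{LGR} for a study of $R(p)$ under a different conjecture.

\subsection{The hypothesis}

For a finitely supported arithmetic function $f$, put
$$\Delta(f;q)=\max_{(b,q)=1}\Big|\sum_{m\equiv b\ (q)}f(m)-\frac1{\varphi(q)}\sum_{(m,q)=1}f(m)\Big|.$$
For $0<\theta<1$, we call $\GEH(\theta)$ the assertion that, for all fixed $A,C,\delta>0$, the bound
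$$\sum_{q\le x^\theta}\Delta(f;q)\ll x\Lx^{-A}$$
holds uniformly in each of the following two cases:
\begin{enumerate}
\item[(i)] $f$ is the indicator function of the primes up to $x$;
\item[(ii)] $f=\alpha*\beta$, where $\alpha$ is supported in $[N,2N]$ and $|\alpha|\le C$, where $\beta$ is the indicator function of the primes in a subinterval of $[M,2M]$, and where $M,N\ge x^\delta$ and $x/C\le MN\le Cx$.
\end{enumerate}
Part (i) is the Elliott--Halberstam conjecture. Part (ii) is a special case of the conjecture of Bombieri, Friedlander and Iwaniec \cite{BFI}. Both parts follow, for every $\theta<1$, from the generalised Elliott--Halberstam conjecture as formulated in \cite[Claim 2.6]{Po}; see \cite[Proposition 2.7]{Po} for (i).

\subsection{Three unconditional results}

The first is the solution of a variational problem.

\begin{theo}[Polymath {\cite[Theorem 3.15]{Po}}]\label{poly}
There is a non-zero, symmetric, piecewise polynomial function $H:[0,\infty)^3\to\mathbb{R}$, supported in $\{t_1+t_2+t_3\le3/2\}$, such that $\overline H(t_1,t_2)=\int_0^\infty H\,dt_3$ vanishes for $t_1+t_2>5/4$ and
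$$3\iint_{t_1+t_2\le3/4}\overline H^2>2\iiint H^2.$$
\end{theo}

The second is a special case of \cite[Theorem 1]{NT}.

\begin{theo}[Nair--Tenenbaum]\label{nt}
Fix three pairwise non-proportional linear polynomials $L_1,L_2,L_3\in\mathbb{Z}[n]$, with positive leading coefficients, whose product has no fixed prime divisor. Uniformly for multiplicative functions $g_1,g_2,g_3$ whose values at prime powers lie in $[0,4]$,
$$\sum_{x<n\le2x}\prod_{i=1}^3g_i(L_i(n))\ll\frac{x}{\Lx^3}\exp\Big(\sum_{i=1}^3\sum_{\ell\le x}\frac{g_i(\ell)}\ell\Big).$$
\end{theo}

The third is a special case of \cite[Theorem 2.2]{HR}.

\begin{theo}[Brun]\label{brun}
Let $\mathcal P$ be a set of primes in $[5,x]$. For each $\ell\in\mathcal P$, remove four residue classes modulo $\ell$. The number of integers left in $(x,2x]$ is $\ll x\prod_{\ell\in\mathcal P}(1-4/\ell)$, with an absolute constant.
\end{theo}

\section{Prime pairs and their relation to Kummer's conjecture}

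From now on we fix a positive multiple $a$ of $6$ and a sign $u=\pm1$. Implied constants may depend on $a$. Put
$$L_1(n)=n,\qquad L_2(n)=an+u,\qquad L_3(n)=2an+u.$$
These forms satisfy the three relations
\begin{equation}\label{rel}
L_2=aL_1+u,\qquad L_3=2aL_1+u,\qquad L_3=2L_2-u.
\end{equation}
In particular their values are pairwise coprime. Their product has no fixed prime divisor, since it has one root modulo each prime dividing $a$ and three roots modulo each other prime. We call an integer \emph{$\delta$-rough} if all its prime factors exceed $x^\delta$.

\begin{theo}[Prime pairs]\label{pairs}
There is an absolute constant $\theta_1<1$ with the following property. Assume $\GEH(\theta_1)$. Then there are $\delta,c_0>0$, depending only on $a$, such that for large $x$ at least $c_0x/\Lx^3$ integers $n\in(x,2x]$ satisfy both conditions below:
\begin{enumerate}
\item[(a)] at least two of $L_1(n),L_2(n),L_3(n)$ are prime;
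\item[(b)] $L_1(n)L_2(n)L_3(n)$ is $\delta$-rough.
\end{enumerate}
\end{theo}

To pass to class numbers, we replace the quotient of residues $R(p)$ by a truncated Euler product. Let $\psi_p(m)$ be $1$ if $m\equiv1$, $-1$ if $m\equiv-1$, and $0$ otherwise, the congruences being modulo $p$. The next statement is essentially in \cite{Gr}; we include its short proof.

\begin{prop}[Mertens formula for $R(p)$]\label{mertens}
Fix $\eta>0$ and $C>1$. Assume $\GEH(\theta)$ for some $\theta>1/(1+\eta)$. Then, for every $A>0$,
$$\sum_{x<p\le Cx}\Big|\log R(p)-\frac{p-1}2\sum_{\ell\le x^{1+\eta}}\frac{\psi_p(\ell)}\ell\Big|\ll x\Lx^{-A}.$$
\end{prop}

Together these give our main result.

\begin{theo}[Limit points of the Kummer ratio]\label{main}
Assume $\GEH(\theta)$ for all $\theta<1$, and put
$$V(a,u)=\Big\{-\frac u4,\ \frac u{2a},\ \frac u{4a}\Big\}.$$
For every $\varepsilon>0$ and all large $x$, there are $\gg_\varepsilon x/\Lx^3$ primes $p\in(x,3ax]$ such that $\log R(p)$ lies within $\varepsilon$ of an element of $V(a,u)$. In particular, $V(a,u)$ contains a limit point of $\log R(p)$.
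\end{theo}

\begin{coro}\label{kummer}
There is an absolute constant $\theta_0<1$ such that $\GEH(\theta_0)$ implies that Kummer's conjecture is false.
\end{coro}

\begin{coro}\label{nolimit}
Assume $\GEH(\theta)$ for all $\theta<1$. Then $R(p)$ has no limit. Moreover, either both $e^{1/4}$ and $e^{-1/4}$ are limit points of $R(p)$, or $R(p)$ has infinitely many limit points.
\end{coro}

\section{Proof of the theorem on prime pairs}

We use the multidimensional Selberg sieve of Maynard \cite{Ma} and Tao, in the form given in \cite[\S\S4--5]{Po}. That paper treats the shifts $n+h_i$ and proves an existence statement. We need non-monic forms and a lower bound for the count, so we give the argument in full. The idea of obtaining such a count by restricting the weights to rough numbers is due to Pintz \cite{Pi}.

\subsection{Divisor sums}

A \emph{test function} is the restriction to $[0,\infty)$ of a smooth compactly supported function $F:\mathbb{R}\to\mathbb{R}$. We write $S(F)$ for the supremum of its support, and
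$$\lambda_F(m)=\sum_{d\mid m}\mu(d)F(\log_xd),\qquad\langle F,G\rangle=\int_0^\infty F'(t)G'(t)\,dt.$$
Fourier inversion applied to $e^tF(t)$ gives a rapidly decreasing function $\widehat F$ such that, with $z=1+i\xi$,
\begin{equation}\label{fourier}
F(t)=\int_{\mathbb{R}}\widehat F(\xi)e^{-zt}d\xi,\qquad
\lambda_F(m)=\int_{\mathbb{R}}\widehat F(\xi)\prod_{\ell\mid m}\big(1-\ell^{-z/\Lx}\big)d\xi.
\end{equation}
We shall use the inequality $|1-e^{-zt}|\le\min(2,|z|t)$ for $t\ge0$. All test functions are independent of $x$. Set
$$\mathfrak c=\Big(\frac a{\varphi(a)}\Big)^2\prod_{\ell\nmid a}\Big(1-\frac2{\ell-1}\Big)\Big(1-\frac1\ell\Big)^{-2}>0.$$

\begin{lemme}\label{euler}
For test functions $F_1,G_1,F_2,G_2$,
$$\sum\prod_{i=1}^2\frac{\mu(d_i)\mu(d_i')F_i(\log_xd_i)G_i(\log_xd_i')}{\varphi([d_i,d_i'])}
=\frac{\mathfrak c\,\langle F_1,G_1\rangle\langle F_2,G_2\rangle+o(1)}{\Lx^2},$$
where the sum is over $d_1,d_1',d_2,d_2'$ with $[d_1,d_1']$, $[d_2,d_2']$ and $a$ pairwise coprime.
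\end{lemme}

\begin{proof}
Insert \eqref{fourier} for the four functions, and put $s_i=z_i/\Lx$, $s_i'=z_i'/\Lx$. The sum becomes the integral, against the four transforms, of
$$Z=\prod_{\ell\nmid a}\Big(1-\frac1{\ell-1}\sum_{i=1}^2\big(\ell^{-s_i}+\ell^{-s_i'}-\ell^{-s_i-s_i'}\big)\Big).$$
We have $Z\ll\Lx^6$, so by rapid decay we may restrict all four variables to $|\xi|\le\Lx^{1/2}$. Write
$$Z=Z_0\prod_{i=1}^2\frac{\zeta(1+s_i+s_i')}{\zeta(1+s_i)\zeta(1+s_i')}.$$
The Euler product $Z_0$ converges uniformly when the real parts of the variables are non-negative, and it equals $\mathfrak c$ at the origin. Hence, in the restricted range,
$$Z=\frac{\mathfrak c+o(1)}{\Lx^2}\prod_{i=1}^2\frac{z_iz_i'}{z_i+z_i'}.$$
Extend the integration back to $\mathbb{R}^4$. Since $zz'/(z+z')=\int_0^\infty ze^{-zt}z'e^{-z't}dt$, the $i$-th factor integrates to $\langle F_i,G_i\rangle$.
\end{proof}

The products of divisor sums are concentrated on rough numbers, whatever the supports are.

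\begin{lemme}\label{small}
Let $F_i,G_i$ $(1\le i\le3)$ be test functions, and let $0<\delta<1/2$. Then
$$\sum_n\prod_{i=1}^3\big|\lambda_{F_i}(L_i(n))\lambda_{G_i}(L_i(n))\big|\ll\frac{\delta x}{\Lx^3},$$
where $n$ runs over the integers of $(x,2x]$ for which $L_1(n)L_2(n)L_3(n)$ is not $\delta$-rough. The implied constant does not depend on $\delta$.
\end{lemme}

\begin{proof}
Apply \eqref{fourier} to the six functions, and let $\sigma\ge1$ be the largest of the six values of $|z|$. Put
$$g(m)=\prod_{\ell\mid m}\min(2,\sigma\log_x\ell)^2.$$
By rapid decay, it is enough to bound the sum of $\prod_ig(L_i(n))$ over the same $n$ by $O(\delta\sigma^{14}x/\Lx^3)$.

Splitting at $\ell=x^{1/\sigma}$, we find $\sum_{\ell\le x}g(\ell)/\ell\le4\log\sigma+O(1)$. By Theorem \ref{nt}, the sum over \emph{all} $n\in(x,2x]$ is $O(\sigma^{12}x/\Lx^3)$. This suffices if $\sigma^2\delta>1$.

Suppose that $\sigma^2\delta\le1$. Let $g^*$ be the multiplicative function obtained from $g$ by dividing by $\delta$ its values at the powers of primes $\ell\le x^\delta$. For these primes $g^*(\ell)=\sigma^2(\log_x\ell)^2/\delta\le1$, and
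$$\sum_{\ell\le x^\delta}\frac{g^*(\ell)}\ell\ll\sigma^2\delta\le1.$$
We always have $g\le g^*$, and $g(m)\le\delta g^*(m)$ if $m$ is not $\delta$-rough. So Theorem \ref{nt}, applied to $g^*$, gives $O(\delta\sigma^{12}x/\Lx^3)$.
\end{proof}

\subsection{Rough numbers in arithmetic progressions}

Fix $0<\delta<1/2$ and, for each $r\le2/\delta$, a Lipschitz function $\Phi_r$ on $[0,2]^r$. For $m\le x^2$ define the bounded function
\begin{equation}\label{weight}
w(m)=\sum_{r\ge1}\frac1{r!}\sum_{\substack{\ell_1\cdots\ell_r=m\\ \ell_1,\dots,\ell_r>x^\delta}}\Phi_r(\log_x\ell_1,\dots,\log_x\ell_r).
\end{equation}
Its \emph{density} is
$$\kappa(w)=\sum_{r\ge1}\frac1{r!}\int_{\substack{t_1+\dots+t_r=1\\ t_1,\dots,t_r>\delta}}\Phi_r(t)\frac{dt_1\cdots dt_{r-1}}{t_1\cdots t_r},$$
where the term $r=1$ is $\Phi_1(1)$. The indicator function of the primes above $x^\delta$ has this form, and its density is $1$.

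\begin{lemme}\label{distrib}
Let $I=(X,X']$ with $X\asymp X'-X\asymp x$. Then
$$\sum_{m\in I}w(m)=(\kappa(w)+o(1))\frac{|I|}\Lx.$$
Put
$$E(q)=\max_{(b,q)=1}\Big|\sum_{m\in I,\ m\equiv b\ (q)}w(m)-\frac1{\varphi(q)}\sum_{m\in I}w(m)\Big|.$$
If $\GEH(\theta)$ holds and $\theta'<\theta$, then for every $A>0$
$$\sum_{q\le x^{\theta'}}6^{\omega(q)}E(q)\ll x\Lx^{-A}.$$
\end{lemme}

\begin{proof}
We treat each $r$ separately. Fix $\ell_1,\dots,\ell_{r-1}$, with product $P$, and put $t_i=\log_x\ell_i$ for $i<r$ and $t_r=1-\log_xP$. Apart from the range $P\asymp x^{1-\delta}$, where $\sum1/P=o(1)$, there are two cases. If $t_r<\delta$, the sum over $\ell_r$ is empty. If $t_r>\delta$, the prime number theorem shows that it equals
$$(\Phi_r(t)+o(1))\frac{|I|}{P\,t_r\Lx}.$$
Mertens' theorem turns the sum over $\ell_1,\dots,\ell_{r-1}$ into the integral defining $\kappa(w)$. This proves the first assertion.

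For the second, note that $E(q)\ll x/\varphi(q)$. By the Cauchy--Schwarz inequality, it is enough to prove the bound without the factor $6^{\omega(q)}$, for every $A$. A modulus $q\le x$ has at most $1/\delta$ prime factors above $x^\delta$, so
$$\sum_{m\in I,\ (m,q)>1}|w(m)|\ll x^{1-\delta}.$$
We may therefore replace $E(q)$ by $\Delta(w\one_I;q)$.

Let $B=A+1$, and cut $(x^\delta,\infty)$ into intervals whose endpoints have ratio $1+\Lx^{-B}$. Keep the boxes $J_1\times\dots\times J_r$ containing a tuple of primes with product in $I$. There are $O(\Lx^{r(B+1)})$ of them. On each box, replace $\Phi_r$ by its value at a corner, and drop the condition $m\in I$. This changes $w\one_I$ by $O(\Lx^{-B})$ on $I$, and by $O(1)$ within a distance $O(x\Lx^{-B})$ of the ends of $I$. The effect on $\Delta(w\one_I;q)$ is $O(x\Lx^{-B}/\varphi(q)+1)$, which sums to $O(x\Lx^{-A})$.

Each box now contributes a bounded multiple of the convolution of the indicator functions of the primes in $J_1,\dots,J_r$. If $r=1$, apply (i) at the two ends of $J_1$. If $r\ge2$, apply (ii), with $\beta$ coming from $J_1$ and $\alpha$ from the other intervals. In both cases we take the exponent $A+r(B+1)$, and the result follows.
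\end{proof}

Let
$$\mathcal A=\{n\in(x,2x]:\ n\equiv1\bmod a\},\qquad\mathcal N=\frac{\mathfrak c\,x}{\varphi(a)\Lx^3}.$$

\begin{prop}\label{mixed}
Assume $\GEH(\theta)$. Let $j\in\{1,2,3\}$ and let $w$ be as in \eqref{weight}. Let $F_i,G_i$ $(i\ne j)$ be test functions with $\sum_{i\ne j}(S(F_i)+S(G_i))<\theta$. Then
$$\sum_{n\in\mathcal A}w(L_j(n))\prod_{i\ne j}\lambda_{F_i}(L_i(n))\lambda_{G_i}(L_i(n))=\Big(\kappa(w)\prod_{i\ne j}\langle F_i,G_i\rangle+o(1)\Big)\mathcal N.$$
\end{prop}

\begin{proof}
For $n\in\mathcal A$, the numbers $L_1(n),L_2(n),L_3(n),a$ are pairwise coprime. Expand the four divisor sums. Only those $d_i,d_i'$ occur for which the two numbers $[d_i,d_i']$ and $a$ are pairwise coprime. Let $D$ be the product of the two $[d_i,d_i']$.

Write $L_j(n)=A_jn+B_j$. The conditions $[d_i,d_i']\mid L_i(n)$ and $n\equiv1\bmod a$ put $n$ in one class modulo $aD$. So $m=L_j(n)$ runs over one class modulo $q=A_jaD$, in an interval $I$ of length $A_jx$. Every prime factor of $A_j$ divides $a$. Hence this class is coprime to $q$, and $\varphi(q)=A_j\varphi(a)\varphi(D)$. The sum over $n$ is thus
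$$\frac1{A_j\varphi(a)\varphi(D)}\sum_{m\in I}w(m)+O(E(q)).$$
We have $q\le x^{\theta'}$ for some fixed $\theta'<\theta$, and each $D$ comes from at most $6^{\omega(D)}$ choices of the $d_i,d_i'$. By Lemma \ref{distrib}, the errors add up to $o(\mathcal N)$. Lemmas \ref{euler} and \ref{distrib} evaluate the main term.
\end{proof}

Given test functions $F$ and $G$, put
$$D_tF=\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}F\Big(\sum_{i\in J}t_i\Big),\qquad\Phi_r(t)=D_tF\cdot D_tG.$$
Let $w_\delta$ be the corresponding function \eqref{weight}. It equals $\lambda_F\lambda_G$ on squarefree $\delta$-rough numbers, and it vanishes on numbers which are not $\delta$-rough.

\begin{lemme}\label{density}
We have $\lim_{\delta\to0}\kappa(w_\delta)=\int_0^1F'(t)G'(t)\,dt$.
\end{lemme}

\begin{proof}
First replace $F$ and $G$ by $e^{-zt}$ and $e^{-z't}$, where $z$ and $z'$ have real part $1$. Put $\sigma=\max(|z|,|z'|)$ and
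$$k(t)=\frac{(1-e^{-zt})(1-e^{-z't})}t.$$
Then $\Phi_r(t)/(t_1\cdots t_r)=k(t_1)\cdots k(t_r)$. We have $|k|\le2\sigma$ and $\int_0^1|k|\le2+4\log\sigma$. Denoting convolution powers on $(0,\infty)$ by $k^{*r}$, we get
$$\sum_{r\ge1}\frac{|k|^{*r}(1)}{r!}\ll\sigma^5.$$
So the density is $O(\sigma^5)$ uniformly in $\delta$, and it tends to $K(1)$, where $K=\sum_{r\ge1}k^{*r}/r!$.

The function $K$ is continuous and grows at most exponentially. By Frullani's integral, its Laplace transform at a large real $s$ is
$$\exp\Big(\int_0^\infty k(t)e^{-st}dt\Big)-1=\frac{(s+z)(s+z')}{s(s+z+z')}-1=\frac{zz'}{s(s+z+z')}.$$
Therefore $K(1)=\int_0^1ze^{-zt}z'e^{-z't}dt$. The general case follows from \eqref{fourier}, by bilinearity and dominated convergence.
\end{proof}

\begin{prop}\label{total}
Assume $\GEH(\theta)$. Let $F_i,G_i$ $(1\le i\le3)$ be test functions supported in $[0,1)$. Suppose that $\sum_{i\ne j}(S(F_i)+S(G_i))<\theta$ for some $j$. Then
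$$\sum_{n\in\mathcal A}\prod_{i=1}^3\lambda_{F_i}(L_i(n))\lambda_{G_i}(L_i(n))=\Big(\prod_{i=1}^3\langle F_i,G_i\rangle+o(1)\Big)\mathcal N.$$
\end{prop}

\begin{proof}
Let $w_\delta$ be attached to $F_j$ and $G_j$, and replace the $j$-th factor by $w_\delta(L_j(n))$. By Lemma \ref{small}, the $n$ for which $L_j(n)$ is not $\delta$-rough cause an error $O(\delta\mathcal N)$. There are $O(x^{1-\delta})$ values of $n$ for which $L_j(n)$ is divisible by the square of a prime above $x^\delta$, and each causes an error of at most $x^{o(1)}$. By Proposition \ref{mixed}, the sum is therefore
$$\Big(\kappa(w_\delta)\prod_{i\ne j}\langle F_i,G_i\rangle+O(\delta)+o(1)\Big)\mathcal N.$$
Let $x\to\infty$, then let $\delta\to0$ and use Lemma \ref{density}.
\end{proof}

\subsection{Choice of the weights}

Let $H$ be the function of Theorem \ref{poly}. Fix $s<1/2$ such that
$$3s\iint_{t_1+t_2\le3/4}\overline H^2>\iiint H^2,$$
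and fix $\theta_1$ with $2s<\theta_1<1$.

For $\tau>0$ and $m=(m_1,m_2,m_3)\in\mathbb{Z}_{\ge0}^3$, let $c_m$ be the mean of $H$ on the cube $\prod_i[m_i\tau,(m_i+1)\tau]$. The array $(c_m)$ is symmetric. Put $\bar c_{m_1m_2}=\sum_{m_3}c_m$, so that $\tau\bar c_{m_1m_2}$ is the mean of $\overline H$ on the corresponding square. Then
\begin{equation}\label{supp}
\begin{aligned}
c_m\ne0\ &\Longrightarrow\ (m_1+m_2+m_3)\tau\le3/2,\\
\bar c_{m_1m_2}\ne0\ &\Longrightarrow\ (m_1+m_2)\tau\le5/4.
\end{aligned}
\end{equation}
Call $(m_1,m_2)$ \emph{small} if $(m_1+m_2+2)\tau\le3/4$. Put
$$P=\sum_mc_m^2,\qquad Q=\sum_{(m_1,m_2)\text{ small}}\bar c_{m_1m_2}^2.$$
As $\tau\to0$, we have $\tau^3P\to\iiint H^2$ and $\tau^4Q\to\iint_{t_1+t_2\le3/4}\overline H^2$. We can thus fix $\tau$ so that, with $\rho=s\tau$,
$$s(2+4\tau)<\theta_1,\qquad3\rho Q>P.$$
Choose a smooth $\phi\ge0$, compactly supported in $(0,1)$, with $\int\phi=1$ and with $\gamma=\int\phi^2$ so close to $1$ that
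\begin{equation}\label{gain}
3\rho Q>\gamma P.
\end{equation}
For each integer $k\ge0$, define the test function $T_k(t)=\int_{t/\rho-k}^\infty\phi$. It satisfies
$$T_k(0)=1,\qquad S(T_k)\le(k+1)\rho,\qquad\langle T_k,T_{k'}\rangle=\frac\gamma\rho\one_{k=k'}.$$
By \eqref{supp}, all the $T_k$ used below have $S(T_k)\le s(3/2+\tau)<1$. Our weight is
$$\nu(n)=\Big(\sum_mc_m\prod_{i=1}^3\lambda_{T_{m_i}}(L_i(n))\Big)^2.$$

\subsection{End of the proof of Theorem \ref{pairs}}

Expand the square, and consider a pair $m,m'$ with $c_mc_{m'}\ne0$. By \eqref{supp},
$$\sum_{i=1}^3\big(S(T_{m_i})+S(T_{m_i'})\big)\le s(3+6\tau).$$
Removing the largest of the three terms leaves at most $s(2+4\tau)<\theta_1$. So Proposition \ref{total} applies to every pair, and
\begin{equation}\label{sum0}
\sum_{n\in\mathcal A}\nu(n)=\big((\gamma/\rho)^3P+o(1)\big)\mathcal N.
\end{equation}

If $L_3(n)$ is prime, then $\lambda_{T_{m_3}}(L_3(n))=1$. Hence $\nu(n)=(U+U')^2$, where $U$ and $U'$ are the sums of
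$$\bar c_{m_1m_2}\lambda_{T_{m_1}}(L_1(n))\lambda_{T_{m_2}}(L_2(n))$$
over the small pairs and over the other pairs. We use $\nu(n)\ge U(U+2U')$. Each term on the right couples a small pair with a pair in the support of $\bar c$. By \eqref{supp}, the four supports add up to at most $s(3/4+5/4+2\tau)<\theta_1$. Apply Proposition \ref{mixed} with $w$ the indicator function of the primes. The main terms coming from $UU'$ vanish by orthogonality, and we obtain
\begin{equation}\label{sum1}
\sum_{n\in\mathcal A,\ L_3(n)\text{ prime}}\nu(n)\ge\big((\gamma/\rho)^2Q+o(1)\big)\mathcal N.
\end{equation}
Since $(c_m)$ is symmetric, the same bound holds for $L_1$ and for $L_2$.

Let $N(n)\le3$ be the number of primes among the $L_i(n)$. By \eqref{gain}, \eqref{sum0} and \eqref{sum1}, there is an absolute $c_1>0$ such that
$$2\sum_{n\in\mathcal A,\ N(n)\ge2}\nu(n)\ge\sum_{n\in\mathcal A}\nu(n)(N(n)-1)\ge(c_1+o(1))\mathcal N.$$
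By Lemma \ref{small}, we can fix $\delta>0$, depending only on $a$, such that the $n$ violating (b) have total weight at most $c_1\mathcal N/8$. The $n$ satisfying (a) and (b) then have total weight at least $c_1\mathcal N/4$. For these $n$, each $L_i(n)$ has at most $2/\delta$ prime factors, so $\nu(n)\ll_\delta1$. Their number is therefore at least $c_0x/\Lx^3$. \hfill$\square$

\section{Proof of the theorem on the Kummer ratio}

\subsection{The Mertens formula}

For a non-principal character $\chi$, the series $\sum_\ell\sum_{k\ge1}\chi(\ell^k)/(k\ell^k)$, taken over the primes in increasing order, converges to a logarithm of $L(1,\chi)$. The sum of $\chi(m)$ over the odd characters modulo $p$ is $\frac{p-1}2\psi_p(m)$. Hence
$$\log R(p)=\frac{p-1}2\sum_\ell\sum_{k\ge1}\frac{\psi_p(\ell^k)}{k\ell^k}.$$

Consider first $m=\ell^k$ with $k\ge2$. If $\psi_p(m)\ne0$ and $p>x$, then $m>x/2$ and $p$ divides $m^2-1$. There are at most $2\log_xm$ such primes $p$. Summed in absolute value over $p\in(x,Cx]$, these terms contribute
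$$\ll x\sum_{m=\ell^k>x/2,\ k\ge2}\frac{\log_xm}m\ll x^{1/2}.$$

Next put $y=x^{1+\eta}$ and $D_p(t)=\sum_{\ell\le t}\psi_p(\ell)$. Partial summation gives
$$\sum_{\ell>y}\frac{\psi_p(\ell)}\ell=-\frac{D_p(y)}y+\int_y^\infty\frac{D_p(t)}{t^2}\,dt.$$
For large $x$ and all $t\ge y$, we have $Cx\le t^\theta$. Part (i) of $\GEH(\theta)$ thus yields
$$\sum_{x<p\le Cx}|D_p(t)|\ll t(\log t)^{-A-1}.$$
So the primes $\ell>y$ contribute $O(x\Lx^{-A})$ in total. This proves Proposition \ref{mertens}. \hfill$\square$

\subsection{The other primes in the Euler product}

Let $\mathcal G$ be the set of integers $n$ counted in Theorem \ref{pairs}. Our prime $p$ will be $L_1(n)$ or $L_2(n)$. We must show that, for many $n$, the primes $bp\pm1$ not predicted by \eqref{rel} matter little.

Consider triples $(i,b,v)$ with $i\in\{1,2\}$, $b\ge1$ and $v=\pm1$. The polynomial $bL_i+v$ is one of $L_1,L_2,L_3$ exactly for the triples
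$$(1,a,u),\qquad(1,2a,u),\qquad(2,2,-u).$$
We call these three \emph{special}. For $0<\eta<1$, put
$$Y(n)=\sum_{\substack{(i,b,v)\text{ not special}\\ b\le2x^\eta,\ bL_i(n)+v\text{ prime}}}\frac1b.$$

\begin{lemme}\label{others}
There is a constant $c_2$, depending only on $a$, such that for large $x$
$$\sum_{n\in\mathcal G}Y(n)\le c_2(1+\eta\Lx)\frac x{\Lx^4}.$$
\end{lemme}

\begin{proof}
Fix a triple which is not special, and put $M=bL_i+v$. Write $L_j(n)=A_jn+B_j$. The greatest common divisor of the coefficients of $M$ is coprime to $b$, so it divides $a$. If it exceeds $1$, then $M(n)$ is composite for all $n\in(x,2x]$, and the triple contributes nothing.

Otherwise $M$ is primitive and different from each $L_j$, hence not proportional to it. So the determinants
$$e_j(b)=b(A_iB_j-A_jB_i)-vA_j$$
are non-zero. Here $e_i(b)=-vA_i$, and for $j\ne i$ the polynomial $e_j(b)$ has degree one in $b$. Put
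$$\Delta_b=ab\prod_{j\ne i}|e_j(b)|.$$
Modulo a prime not dividing $\Delta_b$, the polynomial $L_1L_2L_3M$ has four distinct roots. If $n\in\mathcal G$ and $M(n)$ is prime, then $L_1(n)L_2(n)L_3(n)M(n)$ is $\delta$-rough. By Theorem \ref{brun}, the number of such $n$ is
$$\ll x\prod_{\ell\le x^\delta,\ \ell\nmid\Delta_b}\Big(1-\frac4\ell\Big)\ll_\delta\frac x{\Lx^4}\Big(\frac{\Delta_b}{\varphi(\Delta_b)}\Big)^4.$$

The function $m/\varphi(m)$ is submultiplicative, and $\sum_{m\le B}(m/\varphi(m))^{12}\ll B$. By H\"older's inequality, the sum of $(\Delta_b/\varphi(\Delta_b))^4$ over the relevant $b\le B$ is $O(B)$. Partial summation up to $B=2x^\eta$ completes the proof, since $\delta$ depends only on $a$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

To each $n\in\mathcal G$ we attach a prime $p\in(x,3ax]$ and a number $r\in V(a,u)$, according to the following table. The three cases cover $\mathcal G$.
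$$\begin{array}{l|c|c|c}
\text{case}&p&\text{special prime}&r\\ \hline
L_2(n),\ L_3(n)\text{ prime}&L_2(n)&2p-u&-u/4\\
L_1(n),\ L_2(n)\text{ prime},\ L_3(n)\text{ composite}&L_1(n)&ap+u&u/(2a)\\
L_1(n),\ L_3(n)\text{ prime},\ L_2(n)\text{ composite}&L_1(n)&2ap+u&u/(4a)
\end{array}$$
Each $p$ is attached to at most two integers $n$.

A prime $\ell=bp+v\le x^{1+\eta}$ has $b\le2x^\eta$. It contributes
$$\frac{v(p-1)}{2(bp+v)}$$
to the truncated sum in Proposition \ref{mertens}, and this is at most $1/(2b)$ in absolute value. In each case of the table, exactly one special triple with $L_i(n)=p$ gives a prime, and this prime contributes $r+O(1/x)$. Therefore
\begin{equation}\label{final}
\Big|\frac{p-1}2\sum_{\ell\le x^{1+\eta}}\frac{\psi_p(\ell)}\ell-r\Big|\le\frac{Y(n)}2+O\Big(\frac1x\Big).
\end{equation}

Given $\varepsilon>0$, fix $\eta\in(0,1)$ with $c_2\eta\le\varepsilon c_0/4$. By Lemma \ref{others}, at most $(c_0/4+o(1))x/\Lx^3$ elements of $\mathcal G$ have $Y(n)>\varepsilon$. By Proposition \ref{mertens} with $C=3a$ and $A=4$, there are only $O_\varepsilon(x/\Lx^4)$ primes $p\in(x,3ax]$ for which the truncated sum differs from $\log R(p)$ by more than $\varepsilon/4$. We discard the integers $n$ affected by either exception. At least $c_0x/(2\Lx^3)$ remain, and for them \eqref{final} gives
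$$|\log R(p)-r|\le\varepsilon.$$
This is the first assertion of Theorem \ref{main}. The second follows because $V(a,u)$ is finite and $\varepsilon$ is arbitrary. \hfill$\square$

\subsection{The corollaries}

For Corollary \ref{kummer}, run the proof above with $a=6$, $u=1$ and $\varepsilon=1/48$. The constants $c_0$ and $c_2$, and hence $\eta$, are then absolute. The proof uses only $\GEH(\theta_0)$, for any fixed $\theta_0<1$ larger than both $\theta_1$ and $1/(1+\eta)$. It gives infinitely many primes $p$ with $|\log R(p)|\ge1/48$.

For Corollary \ref{nolimit}, note that $V(6,1)$ and $V(6,-1)$ are disjoint, and that each contains a limit point of $\log R(p)$. So $R(p)$ has no limit. If $-u/4$ is not a limit point for one of the two signs $u$, then for every multiple $a$ of $6$ one of $u/(2a)$, $u/(4a)$ is a limit point. This gives infinitely many of them. \hfill$\square$

\medskip

Let us finally explain why we work with three forms. Join two primitive linear forms when the one with the larger leading coefficient is an integer multiple of the other, plus or minus $1$. For a given form $L$, each of $L+1$ and $L-1$ is a multiple of only one primitive form with positive leading coefficient. So $L$ has at most two neighbours with smaller leading coefficient, and no four forms with distinct leading coefficients are pairwise joined. The unconditional theorems on bounded gaps between primes need many more than three forms, so they cannot simply be substituted for Theorem \ref{pairs}. An unconditional disproof of Kummer's conjecture remains open.

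\end{document}
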